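\documentclass{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\operatorname{av}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\title{The min-max prescription at finite range: Spin glass and conventional order beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of a mean-field spin glass with conventional order is obtained by maximizing an action over replica order parameters and then minimizing over conventional ones. We determine what becomes of this rule when the interactions have finite range. In any dimension, we prove that the free energy in the Kac limit is a min-max over spatial profiles. It equals the mean-field min-max value when the conventional interaction reaches much further than the random one. It equals the \emph{max-min} value in the opposite regime, and takes every value in between as the ratio of ranges varies. The mean-field rule can fail even with a single range, as we show for a model with purely random pair couplings.
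\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Opening remarks}

Disordered magnets can have order parameters of two kinds. Replica order parameters, such as the overlap, compare two copies of the system. Conventional ones, such as the magnetization or the self-overlap, describe a single copy. In mean-field theory the free energy is an extremal value of an action $S(R,q)$, with $R$ conventional and $q$ of replica type. Two candidates are
\begin{equation}\label{eq:two}
f_+\equiv\min_R\max_q S(R,q),\qquad f_-\equiv\max_q\min_R S(R,q)\le f_+ .
\end{equation}
Revisiting a question of Mottishaw~\cite{Mot}, Baldwin and Swingle~\cite{BS} argued that $f_+$ is the correct one. They concluded that the quenched and annealed free energies can differ without any replica order.

The infinite-range problem is now well understood. Chen~\cite{Chen} proved the min-max prescription for vector spins with convex covariance, extending work of Panchenko~\cite{PanVec}. Chen and Issa~\cite{CI} included Mattis interactions. Chen, Ho and Issa~\cite{CHI} have identified the mean-field free energy of vector spins without convexity. None of these works addresses the question with which Ref.~\cite{BS} closes, namely how much survives outside mean-field theory.

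The standard test is the Kac limit, in which the interaction range diverges \emph{after} the volume. Without disorder, this limit was treated by Lebowitz and Penrose~\cite{LP} and by Gates and Penrose~\cite{GP}. For Ising spin glasses with suitable kernels, Franz and Toninelli~\cite{FT}, building on Ref.~\cite{GT}, proved that it gives back the mean-field free energy. Their models have no conventional order parameter to optimize. Here we solve the Kac limit with both kinds of order present, and find that mean-field theory is not recovered in general.

Two limitations should be stated. We assume a convex covariance, as in Refs.~\cite{BS,Chen}, and we use the theorem of Ref.~\cite{Chen} as an input. Also, our results concern free energies, and we do not construct infinite-volume Gibbs states.

\subsection{An example --- the Sherrington-Kirkpatrick model with a ferromagnetic term}\label{sec:example}

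Take $N$ Ising spins with Sherrington-Kirkpatrick (SK) couplings at inverse temperature $\beta<1$. Add a four-spin term $-N\gamma R^4$, where $R$ is the magnetization. In a window $\gamma_A<\gamma<\gamma_Q$, the annealed system is ferromagnetic while the quenched system is a paramagnet with $q=0$. In this window $f_-<f_+$. Both facts are proved in Sec.~\ref{sec:gap}.

Now put the spins on a lattice. Give the random couplings a range $\ell$ and the ferromagnetic term a range $r\ell$.

If $r\gg1$, one value of $R$ is shared by many regions of size $\ell$, and each region adjusts its own $q$. The maximization over $q$ is then the inner operation, as in mean-field theory.

If $r\ll1$, the system can form domains much larger than $r\ell$ and much smaller than $\ell$. Each domain chooses its own $R$, but neighboring domains feel random fields with the same statistics, and so share one $q$. The minimization over $R$ has become the inner operation. One therefore expects the free energy to be $f_-$, and we shall prove that it is.

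\subsection{Summary of results}

We consider finite-range versions of the general vector models of Ref.~\cite{BS}, with an arbitrary conventional interaction added. Their mean-field action has the form
\begin{equation}\label{eq:action}
S(R,q)=U(R)+I(R,q)-\Theta(q).
\end{equation}
Here $U$ is the conventional energy, $I$ is a single-site free energy at fixed $R$, and $\Theta$ comes from the disorder. Let $w$ and $u_r$ be the kernels of the random and conventional interactions, with ranges in the ratio $1:r$. We prove that the free energy in the Kac limit is
\begin{equation}\label{eq:main}
f(r)=\lim_{L\to\infty}\ \inf_{R(\cdot)}\ \sup_{q(\cdot)}\ \av\Big[U(u_r*R)+I(R,w*q)-\Theta(q)\Big],
\end{equation}
where $\av$ is the average over a torus of side $L$. Thus the min-max prescription holds at finite range provided that it is applied to \emph{profiles}. The optimal profiles need not be constant, and we prove that
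\begin{equation}\label{eq:limits}
f_-\le f(r)\le f_+,\qquad \lim_{r\to\infty}f(r)=f_+,\qquad \lim_{r\to0}f(r)=f_- .
\end{equation}
The mean-field answer is therefore valid for all $r$ exactly when $S$ has a true saddle point. It fails at small $r$ whenever the quenched and annealed free energies differ without replica order.

One might hope that nothing new happens when there is only one range. We first show, in Sec.~\ref{sec:rem}, that this is false. Sec.~\ref{sec:kac} then proves Eq.~\eqref{eq:main}, and Sec.~\ref{sec:limits} proves Eq.~\eqref{eq:limits}.

\section{A finite-range random energy model}\label{sec:rem}

Fix $0<c\le1/4$ and a large parameter $K$. Each site of $\Lambda=(\mathbb Z/n\mathbb Z)^d$ carries one of many colors. The colors fall into two classes $\tau=\pm1$, of sizes $\kappa_\tau=\lceil e^{K(1-2c\tau)}\rceil$. Color $a$ of class $\tau$ is represented by the vector $\sigma=\sqrt{1+c\tau}\,e_a$, where the $e_a$ are orthonormal. Thus one class couples more strongly and the other has more entropy. The Hamiltonian is
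\begin{equation}
H=\sum_{x,y\in\Lambda}\sum_{a,b}J_{xy}^{ab}\,\sigma_x^a\sigma_y^b ,
\end{equation}
with independent centered Gaussian couplings of variance $KW(x-y)/2$. The profile $W$ is any even, finitely supported probability distribution on $\mathbb Z^d$ with $v\equiv\sum_x x_1^2W(x)>0$. Let $\rho$ be the largest $|x_1|$ in its support. Define
\[
\varphi_W=-\lim_{n\to\infty}\frac{1}{\beta Kn^d}\,\E\log\sum_\sigma e^{-\beta H}.
\]
The limit exists by the first step of Sec.~\ref{sec:proof}. Let $\varphi_{\rm MF}$ be the same quantity for $N$ spins with $W\equiv1/N$. Related models with a single class were studied in Refs.~\cite{BK,FPR}.

The conventional order parameter $R$ is the average of $\tau$. At large $K$, the natural action is the multi-REM action of Ref.~\cite{BS},
\begin{equation}
S_{\rm REM}(R,m)=-\frac{1-2cR}{m\beta}-\frac{m\beta(1+cR)^2}{4},\qquad |R|\le1,\quad 0<m\le1 .
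\end{equation}
Take $\beta\ge4$. The maximum over $m$ is at $\beta m(R)=2\sqrt{1-2cR}/(1+cR)\in[1,4]$, and equals $-[1-c^2R^2(3+2cR)]^{1/2}$. The min-max value is therefore $-1$.

In the opposite order, concavity in $R$ puts the minimum at $R=\pm1$. The two concave functions $S_{\rm REM}(\pm1,\cdot)$ cross at $m=2/\beta$ with slopes of opposite sign. The max-min value is therefore $-1-c^2/2$.

\begin{result}\label{res:rem}
There are a universal constant $C$ and numbers $\delta_K\to0$ such that, for all $W$, all $\beta\ge4$ and all $c\le v/(8\rho^2)$,
\begin{equation}
\varphi_{\rm MF}\ge-1-\delta_K,\qquad
-\delta_K\le\varphi_W+1+\frac{c^2}{2}\le C\frac{\rho^2}{v}c^3+\delta_K .
\end{equation}
\end{result}

To order $c^2$, the finite-range model follows the \emph{max-min} prescription for $S_{\rm REM}$. This includes nearest-neighbor couplings in every dimension. It also includes the Kac limit, along which $\rho^2/v$ stays bounded.

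The lower bounds follow from the inequality $\E\log\sum_\sigma e^{-\beta H}\le m^{-1}\log\sum_\sigma\E e^{-m\beta H}$, valid for $0<m\le1$. In the mean-field model, at most $4^Ne^{NK(1-2cR)}$ configurations have a given $R$, and their energies have variance $NK(1+cR)^2/2$. Taking $m=m(R)$ bounds the free energy of that sector below by $-1-K^{-1}\log4$. There are only $N+1$ sectors, so Gaussian concentration gives the same bound for $\varphi_{\rm MF}$.

At finite range, write $A_x=1+c\tau_x$. The variance of $H$ is $\frac K2\sum_{xy}W(x-y)A_xA_y\le\frac K2\sum_xA_x^2$. Taking $m=2/\beta$ gives
\[
\varphi_W\ge-\frac1{2K}\log\sum_{\tau=\pm1}\kappa_\tau e^{K(1+c\tau)^2}\ge-1-\frac{c^2}{2}-\frac{\log 2}{K}.
\]

For the upper bound we freeze the classes into stripes and optimize the colors. Let $T=\lfloor v/(8c\rho)\rfloor\ge1$, and take $n$ to be a multiple of $2T$. Let $\tau$ be a square wave in $x_1$ that changes sign every $T$ sites, at half-integer positions. Let $\chi$ be a periodic $C^1$ function of the real variable $x_1$ with $\chi''=8c\tau/v$. Then $|\chi'|\le4cT/v$, so whenever $W(x-y)>0$,
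\[
|\chi_x-\chi_y|\le\tfrac12\le A_xA_y .
\]
Consequently, for any $\delta_x\in\{0,1\}$,
\[
A_xA_y\delta_x\delta_y\le\tfrac12(A_xA_y+\chi_x-\chi_y)\,\delta_x+\tfrac12(A_xA_y+\chi_y-\chi_x)\,\delta_y,
\]
with equality if $\delta_x=\delta_y=1$. Let $\delta_x$ indicate that two configurations $\sigma,\sigma'$ with the frozen classes agree at $x$. Summing over pairs gives
\begin{equation}\label{eq:slepian}
\E H(\sigma)H(\sigma')\le\frac K2\sum_x\Delta_x\delta_x,\qquad
\Delta_x\equiv\sum_yW(x-y)\big(A_xA_y+\chi_x-\chi_y\big)\ge0,
\end{equation}
with equality if $\sigma=\sigma'$.

The right-hand side is the covariance of a model in which each color at site $x$ has an independent energy of variance $K\Delta_x/2$. The expected maximum of $\kappa$ independent standard Gaussians is $(1-o(1))\sqrt{2\log\kappa}$. Slepian's inequality therefore gives
\begin{equation}\label{eq:sites}
-\varphi_W\ge(1-o_K(1))\,\av\sqrt{\Delta_xs_x},\qquad s_x\equiv1-2c\tau_x,
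\end{equation}
where $\av$ is the average over sites.

It remains to evaluate this average. Since $W$ is even,
\[
\sum_yW(x-y)(\chi_x-\chi_y)=-\frac12\sum_yW(y)\big(\chi_{x+y}+\chi_{x-y}-2\chi_x\big).
\]
This is at most $4c$ in absolute value, and it equals $-4c\tau_x$ at distances greater than $\rho$ from a stripe boundary. At such sites $\Delta_x=s_x+c^2$. The remaining sites make up a fraction $\epsilon\le2\rho/T\le32c\rho^2/v$, and there $|\Delta_x-s_x|\le9c$.

We also have $\av s_x=1$ and $\av\Delta_x=1+c^2\av[\tau\,(W*\tau)]\ge1+c^2(1-2\epsilon)$. Using $s_x\ge1/2$,
\[
\av\sqrt{\Delta_xs_x}\ \ge\ \av\Big[\frac{\Delta_x+s_x}{2}-(\Delta_x-s_x)^2\Big]\ \ge\ 1+\frac{c^2}2-82\epsilon c^2-c^4 .
\]
Together with Eq.~\eqref{eq:sites}, this proves Result~\ref{res:rem}.

The function $\chi$ hands variance from the strongly coupled stripes to the stripes that have entropy to spare. This is why both kinds of stripe behave as if they had the same $m$. Note also that $\partial_R^2S_{\rm REM}=-c^2<0$ at the min-max point. Baldwin and Swingle observed such a negative curvature in one of their examples, and explained that it is harmless at infinite range because $m$ follows $R$. In the present model it signals a real instability.

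\section{The Kac limit}\label{sec:kac}

\subsection{The models and their action}

Each spin $\sigma_x$ lies in the unit ball of $\mathbb R^M$. It is weighted by a finite nonzero measure $\mu$, which absorbs any single-site term. (Other bounded spins are covered by rescaling.) The temperature is now absorbed into the Hamiltonian. A model is specified by the following data.
\begin{itemize}
\item A covariance function $V(Q)=\sum_{p\ge2}C_p\cdot Q^{\otimes p}$ on $M\times M$ matrices. The sum is finite, each $C_p$ is a positive semidefinite $M^p\times M^p$ matrix, and $V$ is convex. Dots denote entrywise inner products, and $|\cdot|$ the corresponding norm.
\item A bounded measurable vector-valued observable $\phi(\sigma)$, and a locally Lipschitz function $U$ of it. Let $\mathcal R$ be the closed convex hull of the values of $\phi$.
\item Two kernels $w,u$ on $\mathbb R^d$. Each is Lipschitz, even, nonnegative, supported in the unit ball and of integral one. Put $u_r(x)=r^{-d}u(x/r)$.
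\end{itemize}
Let $w_\ell(x)\propto w(x/\ell)$ and $u_\ell(x)\propto u_r(x/\ell)$ be normalized to sum to one on $\mathbb Z^d$. Kernels on a torus are always periodized. The local order parameters are
\[
Q_z(\sigma,\sigma')=\sum_xw_\ell(z-x)\,\sigma_x\sigma_x'^{\top},\qquad R_z(\sigma)=\sum_xu_\ell(z-x)\,\phi(\sigma_x).
\]
The Hamiltonian on $\Lambda=(\mathbb Z/n\mathbb Z)^d$ is
\begin{equation}\label{eq:H}
H=\sum_{z\in\Lambda}\Big[X_z(\sigma)+\tfrac12V\big(Q_z(\sigma,\sigma)\big)+U\big(R_z(\sigma)\big)\Big].
\end{equation}
The $X_z$ are independent centered Gaussian fields with covariance $V(Q_z(\sigma,\sigma'))$. They are realized by $p$-spin couplings among the sites within distance $\ell$ of $z$, as in Ref.~\cite{FT}. The free energy is
\[
f_\ell^{(n)}=-n^{-d}\,\E\log\int e^{-H}d\mu^{\otimes\Lambda}.
\]

The middle term of Eq.~\eqref{eq:H} is a counterterm equal to half the variance. It is constant for Ising spins. For other spins it can be canceled by taking $u=w$ and $r=1$, including $\sigma\sigma^\top$ in $\phi$, and adding $-V/2$ to $U$. In this way Eq.~\eqref{eq:H} contains the finite-range versions of the convex models of Ref.~\cite{BS}, including quantum models at fixed Trotter number. It also contains the model of Sec.~\ref{sec:rem} with $W=w_\ell*w_\ell$, for which $V(Q)=K\beta^2(\operatorname{tr}Q)^2/2$. Result~\ref{res:rem} thus gives an example with $u=w$ and $f(1)<f_+$.

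The replica order parameter is a path $q(t)$, $0\le t<1$, of positive semidefinite matrices. It is increasing in the matrix order and has $\|q\|\equiv\int_0^1|q(t)|dt<\infty$. It describes the covariance of the local fields, and corresponds to $\nabla V$ of the overlap.

Suppose $q=q_i$ on $[m_i,m_{i+1})$, with $0=m_0<\dots<m_{h+1}=1$. Let $z_0,\dots,z_h$ be independent centered Gaussian vectors with covariances $q_i-q_{i-1}$, where $q_{-1}=0$. The Parisi recursion is
\begin{equation}\label{eq:recursion}
\begin{gathered}
Y_h=\log\int\exp\Big[\sum_iz_i\cdot\sigma-\tfrac12\sigma\cdot q_h\sigma+\lambda\cdot\phi(\sigma)\Big]d\mu(\sigma),\\
Y_{i-1}=m_i^{-1}\log\E_{z_i}e^{m_iY_i},\qquad \psi(q,\lambda)\equiv\E Y_0 .
\end{gathered}
\end{equation}
The function $\psi$ is $\frac12$-Lipschitz in $q$ (App.~\ref{app:mf}), and so extends to all paths. The remaining terms of Eq.~\eqref{eq:action} are
\begin{equation}
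I(R,q)=\sup_\lambda\big[\lambda\cdot R-\psi(q,\lambda)\big],\qquad \Theta(q)=\frac12\int_0^1V^*(q(t))\,dt,
\end{equation}
where $V^*(q)=\sup_Q[q\cdot Q-V(Q)]$. We only consider paths with $\Theta(q)<\infty$, and $R\in\mathcal R$. By Lemma~\ref{lem:mf} with $B=1$, the mean-field free energy of the model is $f_+$.

We shall use three properties, which follow directly from the definitions.
\begin{enumerate}
\item[(a)] $I$ is convex and lower semicontinuous in $R$, and $\frac12$-Lipschitz in $q$. Also $I(R,0)\ge-\log\mu(\mathbb R^M)$.
\item[(b)] $\Theta$ is convex and lower semicontinuous, with $\Theta(0)=0$.
\item[(c)] $V^*(q)\ge a|q|-\max_{|Q|\le a}V(Q)$ for every $a>0$. In particular,
\[
S(R,q)\le S(R,0)+C-\|q\|/2,
\]
so maximizations over $q$ can be restricted to $\|q\|\le C$.
\end{enumerate}
Here and below, $C$ depends only on $d$ and the data of the model, and $C_r$ may also depend on $r$.

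\subsection{The min-max formula for profiles}\label{sec:proof}

On the torus $(\mathbb R/L\mathbb Z)^d$, with $L$ an integer, consider measurable profiles $R(x)\in\mathcal R$ and integrable profiles of paths $q(x)$ with $\av\Theta(q)<\infty$. Define
\begin{equation}
\mathcal S_L(R,q)=\av\Big[U(u_r*R)+I(R,w*q)-\Theta(q)\Big],\qquad \mathcal F_L=\inf_{R(\cdot)}\sup_{q(\cdot)}\mathcal S_L(R,q).
\end{equation}
By (a) and (c), the supremum can be restricted to $\av\|q\|\le C$.

\begin{result}\label{res:kac}
In every dimension and for every $r>0$, the limit $f(r)=\lim_{\ell\to\infty}\lim_{n\to\infty}f^{(n)}_\ell$ exists, and
\[
|f(r)-\mathcal F_L|\le C(1+r)/L .
\]
\end{result}

The proof follows the coarse-graining strategy of Refs.~\cite{LP,GP}, and relies on a standard interpolation identity. Suppose two Gaussian Hamiltonians have covariances $\mathcal C_0$ and $\mathcal C_1$, each carries its half-variance counterterm, and they are otherwise identical. Then $F=-\E\log Z$ satisfies
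\begin{equation}\label{eq:interp}
F_1-F_0=\frac12\int_0^1\E\big\langle\mathcal C_1(\sigma,\sigma')-\mathcal C_0(\sigma,\sigma')\big\rangle_t\,dt,
\end{equation}
where $\sigma,\sigma'$ are two replicas drawn from the interpolating Gibbs measure. This follows from Gaussian integration by parts, in which the counterterm cancels the one-replica contribution.

\paragraph{Reducing the volume.}
Cut a torus of side $nn'$ into cubes of side $n$, and close each cube into a torus. This alters a fraction at most $C(1+r)\ell/n$ of the terms in Eq.~\eqref{eq:H}. Each term has bounded covariance and bounded deterministic part. Eq.~\eqref{eq:interp} therefore gives $|f_\ell^{(nn')}-f_\ell^{(n)}|\le C(1+r)\ell/n$. Exchanging $n$ and $n'$ shows that the sequence is Cauchy, and its limit $f_\ell$ obeys
\begin{equation}\label{eq:volume}
|f_\ell-f_\ell^{(n)}|\le C(1+r)\ell/n .
\end{equation}

\paragraph{Passing to cells.}
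Divide the continuum torus into $B=(Lk)^d$ cubic cells of side $1/k$. For cells $a$ and $b$, let $w_{ab}$ be the average over $x\in a$ of $\int_bw(x-y)dy$. Define $u_{ab}$ from $u_r$ in the same way. Both matrices are symmetric and doubly stochastic.

On the lattice take $n=Lk\lfloor\ell/k\rfloor$, so that each corresponding cell has $N=\lfloor\ell/k\rfloor^d$ sites. For $z\in a$ and $x\in b$, replace $w_\ell(z-x)$ by $w_{ab}/N$ and $u_\ell(z-x)$ by $u_{ab}/N$. The kernels are Lipschitz, so for large $\ell$ this changes every $Q_z$ and $R_z$ by at most $C_r/k$. By Eq.~\eqref{eq:interp}, the free energy changes by at most $C_r/k$ as well.

The new model is a mean-field model. Indeed, group the $i$th sites of all the cells into one composite spin, for $i=1,\dots,N$. Apply Lemma~\ref{lem:mf} with the measure $\mu^{\otimes B}$, the observable $(\phi(\sigma^b))_b$, and $G(R)=-\sum_aU((uR)_a)$. For a product measure, the recursion~\eqref{eq:recursion} splits into a sum over cells. Hence the free energy of the new model converges, as $\ell\to\infty$, to
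\begin{equation}\label{eq:cells}
\mathcal F_{L,k}=\inf_{(R_a)}\sup_{(q_a)}\frac1B\sum_a\Big[U\big((uR)_a\big)+I\big(R_a,(wq)_a\big)-\Theta(q_a)\Big].
\end{equation}

\paragraph{Returning to the continuum.}
Let $\mathcal S_{L,k}$ be $\mathcal S_L$ with the kernels replaced by $k^dw_{ab}$ and $k^du_{ab}$. By (a), the two functionals differ by at most $C_r(1+\av\|q\|)/k$. For both, the supremum can be restricted to $\av\|q\|\le C$. Their min-max values therefore differ by at most $C_r/k$.

In $\mathcal S_{L,k}$, the smoothed profiles are constant on cells and depend only on cell averages. Replacing $q$ by its cell averages can only increase $\mathcal S_{L,k}$, by (b). Replacing $R$ by its cell averages can only decrease it, for every $q$, by (a). So the min-max value of $\mathcal S_{L,k}$ is exactly $\mathcal F_{L,k}$.

Combining the three steps and sending $k\to\infty$ gives
\[
\limsup_{\ell\to\infty}|f_\ell-\mathcal F_L|\le C(1+r)/L .
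\]
Since $L$ is arbitrary, $f_\ell$ converges, and Result~\ref{res:kac} follows.

\section{The order of extremization}\label{sec:limits}

\begin{result}\label{res:limits}
The function $f(r)$ is continuous and satisfies $f_-\le f(r)\le f_+$. Moreover,
\[
f_+-f(r)\le Cr^{-1/2}\quad(r\ge1),\qquad \lim_{r\to0}f(r)=f_- .
\]
In particular, $f(r)$ takes every value strictly between $f_-$ and $f_+$.
\end{result}

Continuity is immediate, because changing $r$ to $r'$ changes $\mathcal S_L$ by at most $C\|u_r-u_{r'}\|_{L^1}$. We prove the other statements in turn.

\subsection{The two bounds}

Let $q$ be constant in space. Convexity of $I$ gives $\av I(R,q)\ge\av I(u_r*R,q)$. So for every profile $R(\cdot)$,
\[
\mathcal S_L(R,q)\ge\av S(u_r*R,q)\ge\min_{R'}S(R',q).
\]
Maximizing over the constant $q$ shows that $\mathcal F_L\ge f_-$.

Now let $R$ be constant instead. Convexity of $\Theta$ gives $\av\Theta(q)\ge\av\Theta(w*q)$. So for every profile $q(\cdot)$,
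\[
\mathcal S_L(R,q)\le\av S(R,w*q)\le\max_{q'}S(R,q').
\]
Minimizing over the constant $R$ shows that $\mathcal F_L\le f_+$.

\subsection{Long-range conventional interactions}

Define $\Phi(R)=\sup_q[I(R,q)-\Theta(q)]$. This function is convex and lower semicontinuous, and $f_+=\min(U+\Phi)$.

Take a profile $R(\cdot)$ with $\av I(R,0)<\infty$, since other profiles have infinite action. Divide the torus into boxes of integer side $D$, with $L$ a multiple of $D$, and let $\bar R$ be the profile of box averages. On each box, take $q$ to be a constant path of norm at most $C$ that nearly attains $\Phi(\bar R)$.

Then $w*q=q$ except within unit distance of the box boundaries, so $\av\|w*q-q\|\le C/D$. By (a), applied in each box,
\begin{equation}\label{eq:boxes}
\sup_{q(\cdot)}\mathcal S_L(R,q)\ge\av\big[U(u_r*R)+\Phi(\bar R)\big]-C/D .
\end{equation}

Convexity gives $\av\Phi(\bar R)\ge\av\Phi(u_r*\bar R)$. Furthermore, $R-\bar R$ integrates to zero on each box, and $u_r$ has Lipschitz constant $Cr^{-d-1}$. Hence $|u_r*R-u_r*\bar R|\le CD/r$ for $D\le2r$. The right-hand side of Eq.~\eqref{eq:boxes} is therefore at least $f_+-C/D-CD/r$. Choosing $D=\lceil\sqrt r\rceil$ and sending $L\to\infty$ gives the claimed rate.

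Eq.~\eqref{eq:boxes} also describes the optimal profiles. For any $r$, its right-hand side is at least $f_+-C/D-C\av|u_r*R-\bar R|$. Thus if $f(r)<f_+$, then for all large $D$, nearly optimal profiles keep $\av|u_r*R-\bar R|$ above a positive constant independent of $D$. They are modulated on a finite scale, and do not simply separate into macroscopic phases.

\subsection{Short-range conventional interactions}

We need the following minimax statement. Its proof is in App.~\ref{app:minimax}, and does not require $S$ to be concave in $q$.

\begin{lemma}\label{lem:minimax}
The maximum defining $f_-$ is attained. For each $\eta>0$, there are points $R_1,\dots,R_J$ with $I(R_j,0)<\infty$ and a probability vector $\nu$ such that
\[
\sup_q\sum_j\nu_jS(R_j,q)\le f_-+\eta .
\]
\end{lemma}

Let $R(\cdot)$ be a layered profile of period $\epsilon$ in $x_1$, where $1/\epsilon$ is an integer. In each period it equals $R_j$ on a layer of width $\nu_j\epsilon$. Then $u_r*R=R$ outside a fraction $2Jr/\epsilon$ of the volume, so
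\[
\av U(u_r*R)\le\sum_j\nu_jU(R_j)+CJr/\epsilon .
\]

Take any profile with $\av\|q\|\le C$, and put $\tilde q=w*q$. Since $w$ is Lipschitz, $\av\|\tilde q(\cdot+ye_1)-\tilde q\|\le C\epsilon$ for $0\le y\le\epsilon$. By translation invariance of $\av$ and property (a),
\[
\av I(R,\tilde q)\le\av I\big(R(\cdot+ye_1),\tilde q\big)+C\epsilon .
\]
Averaging over $y\in[0,\epsilon]$ turns the first term on the right into $\sum_j\nu_j\av I(R_j,\tilde q)$. Using also $\av\Theta(q)\ge\av\Theta(\tilde q)$, we obtain
\[
\mathcal S_L(R,q)\le\av\sum_j\nu_jS(R_j,\tilde q)+C\Big(\epsilon+\frac{Jr}\epsilon\Big)\le f_-+\eta+C\Big(\epsilon+\frac{Jr}\epsilon\Big).
\]
Now send $L\to\infty$, $r\to0$, $\epsilon\to0$ and $\eta\to0$, in that order. This completes the proof of Result~\ref{res:limits}.

\subsection{Quenched and annealed free energies}\label{sec:gap}

Let $R_*$ be any minimizer of $U+\Phi$, and let $q_*$ attain $f_-$. Then $f_+\ge S(R_*,q_*)\ge f_-$. If $f_+=f_-$, it follows that $q_*$ maximizes $S(R_*,\cdot)$ and $R_*$ minimizes $S(\cdot,q_*)$. Conversely, any such saddle point forces $f_+=f_-$. Hence \emph{the mean-field prescription gives $f(r)$ for every $r$ if and only if $S$ has a saddle point.}

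Two situations exclude a saddle point. The first is a mean-field first-order transition at which the coexisting values of $R$ have no optimal $q$ in common.

The second involves the annealed free energy $f_A$. Averaging $e^{-H}$ over the disorder sets $V=0$, for which $q=0$ is the only admissible path. Result~\ref{res:limits} then gives $f_A=\min_RS(R,0)$ for every $r$. Suppose there is no replica order, meaning that $q=0$ is the only maximizer of $S(R_*,\cdot)$. A saddle point would have $q_*=0$, and would force $f_+=f_A$. Thus \emph{if the mean-field quenched and annealed free energies differ without replica order, then $f(r)<f_+$ for all small $r$.} In the limit $r\to0$ this phenomenon disappears, since $q=0$ attains $f_-$ precisely when $f_-=f_A$.

We can now verify the claims of Sec.~\ref{sec:example}. There $\mu$ is the uniform probability measure on $\{\pm1\}$, $\phi(\sigma)=\sigma$, $U=-\gamma R^4$ and $V=\beta^2Q^2/2$. Hence $\Theta(q)=(4\beta^2)^{-1}\int q^2$.

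The SK free energy equals its annealed value for $\beta<1$~\cite{ALR}, and by continuity also at $\beta=1$. Lemma~\ref{lem:mf} at $\beta=1$ therefore gives $\psi(q,0)\ge-\frac14\int q^2$. Since $\psi$ is even and convex in $\lambda$, we have $I(0,q)=-\psi(q,0)$, and so
\[
S(0,q)\le-\tfrac14(\beta^{-2}-1)\int_0^1 q(t)^2dt .
\]
For $\beta<1$ this shows that $\Phi(0)=0$, with $q=0$ the only maximizer.

For a small constant path $q=\epsilon$, we have $\psi=\log\cosh\lambda-\frac\epsilon2\tanh^2\lambda+O(\epsilon^2)$, uniformly in $\lambda$. Therefore $I(R,\epsilon)\ge I(R,0)+\epsilon R^2/2-O(\epsilon^2)$, and $\Phi(R)>I(R,0)$ for all $R\ne0$. It follows that
\[
\gamma_A\equiv\min_{R\ne0}\frac{I(R,0)}{R^4}\ <\ \gamma_Q\equiv\min_{R\neq0}\frac{\Phi(R)}{R^4},
\]
where the minima are attained because both ratios diverge as $R\to0$. For $\gamma_A<\gamma<\gamma_Q$, we have $R_*=0$, no replica order, and $f_A<0=f_+$. Hence $f_-<f_+$ throughout this window.

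\section{Conclusion}

At large but finite range, the min-max prescription holds for spatial profiles, but in general not for the uniform action of mean-field theory. When the ranges are well separated, there is a simple rule: the order parameter with the shorter interaction range is extremized first. Both orders in Eq.~\eqref{eq:two} are therefore physical. With a single range, the free energy can still fall strictly below its mean-field value, so the theorem of Franz and Toninelli does not extend to general spins.

We have not determined the optimal profiles at intermediate $r$, nor whether their modulation becomes long-range order at fixed $\ell$. Nonconvex covariances are also left open. The coarse-graining of Sec.~\ref{sec:proof} does not itself use convexity, so the results of Ref.~\cite{CHI} are a natural starting point.

\appendix

\section{The mean-field input}\label{app:mf}

We use Theorem~1.1 and Lemma~2.1 of Ref.~\cite{Chen}, the latter resting on Ref.~\cite{CM}. Take $N$ independent bounded vector spins with a finite single-spin measure. Let the Gaussian Hamiltonian have covariance $N\xi(N^{-1}\sum_i\sigma_i\sigma_i'^\top)$, and include its half-variance counterterm.

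Assume that $\xi$ has a locally Lipschitz gradient, that $\xi(0)=0$, and that $\xi(Q)=\xi(Q^\top)$. On positive semidefinite matrices, assume that $\xi$ is convex and that $\xi$ and $\nabla\xi$ are increasing. Then $N^{-1}\E\log Z$ converges to
\begin{equation}\label{eq:chen}
P=\inf_\pi\Big[\psi(\nabla\xi(\pi),0)+\frac12\int_0^1\big(\pi\cdot\nabla\xi(\pi)-\xi(\pi)\big)dt\Big],
\end{equation}
where $\pi$ ranges over bounded increasing paths.

Next include a Boltzmann factor $\exp[NG(N^{-1}\sum_ig(\sigma_i))]$, with $g$ bounded and measurable and $G$ locally Lipschitz. The limit becomes
\begin{equation}\label{eq:chenG}
\sup_R\inf_\lambda\big[P_\lambda-\lambda\cdot R+G(R)\big],
\end{equation}
where $P_\lambda$ is $P$ for the single-spin measure multiplied by $e^{\lambda\cdot g}$.

We need a version of Eq.~\eqref{eq:chen} written in terms of $V^*$. Such Hopf-Lax forms go back to Ref.~\cite{Mou}, and we include the short derivation.

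\begin{lemma}\label{lem:mf}
Let each spin consist of $B$ blocks $\sigma^1,\dots,\sigma^B$ in the unit ball of $\mathbb R^M$, with any finite joint measure. Let $\xi(Q)=\sum_aV(\sum_bw_{ab}Q^{bb})$, where $Q^{bb}$ is the $b$th diagonal block and $w$ is symmetric and doubly stochastic. Then Eq.~\eqref{eq:chenG} holds, with
\begin{equation}\label{eq:hopflax}
P=\inf_{q_1,\dots,q_B}\Big[\Psi(wq)+\sum_a\Theta(q_a)\Big].
\end{equation}
Here $\Psi(wq)$ is given by the recursion~\eqref{eq:recursion} for the composite spin, at $\lambda=0$, with the block-diagonal path whose blocks are $(wq)_b$.
\end{lemma}

Tensor products preserve the order of positive semidefinite matrices, so $\xi$ satisfies the hypotheses above. Given $\pi$, set $q_a=\nabla V(\sum_bw_{ab}\pi^{bb})$. Since $V^*(\nabla V(Q))=Q\cdot\nabla V(Q)-V(Q)$, the brackets in Eqs.~\eqref{eq:chen} and~\eqref{eq:hopflax} coincide. Thus $P$ is at least the right-hand side of Eq.~\eqref{eq:hopflax}.

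The reverse inequality is Guerra's bound~\cite{Gue}. It suffices to consider step paths. Indeed, averaging a path over a fine partition of $[0,1)$ approximates it in norm and does not increase $\Theta$.

We use two standard facts about the Ruelle cascade with states $\alpha$ and uniformly distributed overlap $\alpha\wedge\alpha'$~\cite{PanBook,CM}. First, independent single-site fields with covariance $q(\alpha\wedge\alpha')$, together with their counterterm, give $\E\log Z=N\psi(q,0)$. Second, $\alpha\wedge\alpha'$ remains uniform under the disorder-averaged Gibbs measure in the presence of such fields and of any $\alpha$-independent Hamiltonian. With Eq.~\eqref{eq:interp}, these facts also give the Lipschitz bound on $\psi$ used in Sec.~\ref{sec:kac}.

Apply Eq.~\eqref{eq:interp} with $\mathcal C_1=N\xi(Q)$ and $\mathcal C_0=N\sum_aq_a(\alpha\wedge\alpha')\cdot\sum_bw_{ab}Q^{bb}$. By the definition of $V^*$,
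\[
\mathcal C_1-\mathcal C_0\ge-N\sum_aV^*\big(q_a(\alpha\wedge\alpha')\big).
\]
Averaging over the uniform overlap gives $P\le\Psi(wq)+\sum_a\Theta(q_a)$, as required.

\section{A minimax lemma}\label{app:minimax}

Here we prove Lemma~\ref{lem:minimax}. Fix $R$ with $I(R,0)<\infty$. Every superlevel set of $S(R,\cdot)$ is closed, by (a) and (b), and uniformly integrable, by (c). Its elements are increasing paths, so it is compact by Helly's selection theorem. It follows that $\min_RS(R,\cdot)$ also has compact superlevel sets, and attains its maximum $f_-$.

The compact sets $\{q:S(R,q)\ge f_-+\eta\}$ have empty intersection, so finitely many of them already do. This gives points $R_1,\dots,R_J$ for which the function
\[
F(y)=\sup_q\min_j\big[S(R_j,q)+y_j\big],\qquad y\in\mathbb R^J,
\]
satisfies $F(0)\le f_-+\eta$.

Suppose that $F$ is concave, and let $\nu$ be a supergradient at $0$. The function $F$ is finite and increasing, and adding a constant to every $y_j$ adds that constant to $F$. So $\nu$ is a probability vector. Given $q$, choose $y_j=-S(R_j,q)$. Then $0\le F(y)\le F(0)+\nu\cdot y$, which is the inequality in the lemma.

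It remains to prove concavity. We do so by recognizing $F$ as a limit of free energies. Introduce a separate multiplier $\lambda_j$ for each $j$, and put
\[
\psi_j(q)=\psi(q,\lambda_j)-\lambda_j\cdot R_j-U(R_j)-y_j,\qquad
\mathcal P(\lambda,y)=\inf_q\Big[\max_j\psi_j(q)+\Theta(q)\Big].
\]
Each $\lambda_j$ appears in only one term of the maximum, so $-F(y)=\inf_\lambda\mathcal P(\lambda,y)$. It therefore suffices to show that $\mathcal P$ is jointly convex.

Apply Lemma~\ref{lem:mf} with $w_{ab}=1/B$ and the composite-spin measure
\[
\sum_{j=1}^J\exp\Big(\sum_{b=1}^B\big[\lambda_j\cdot(\phi(\sigma^b)-R_j)-U(R_j)-y_j\big]\Big)\,\mu^{\otimes B}.
\]
The partition function is a positive superposition of exponentials of affine functions of $(\lambda,y)$. Hence the resulting $P$ is convex in $(\lambda,y)$. Since $\Theta$ is convex, all the $q_a$ in Eq.~\eqref{eq:hopflax} can be taken equal, which gives
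\[
P/B=\inf_q\big[\Psi(q,\dots,q)/B+\Theta(q)\big].
\]

Keeping a single term of the measure shows that $\Psi/B\ge\max_j\psi_j(q)$ for every $q$. For the opposite bound, fix a step path. In the recursion~\eqref{eq:recursion}, bound the initial sum over $j$ by $J$ times its largest term. At each later step use
\[
\frac1{m_i}\log\E\,e^{m_i\max_jY^j}\le\max_j\frac1{m_i}\log\E\,e^{m_iY^j}+\frac{\log J}{m_i}.
\]
Up to an error independent of $B$, this bounds $\Psi$ by the expected maximum of $J$ sums. The $j$th sum consists of $B$ independent, identically distributed variables with mean $\psi_j(q)$. The law of large numbers gives $\Psi/B\to\max_j\psi_j(q)$.

Step paths suffice in the infimum defining $\mathcal P$, so $P/B\to\mathcal P$ as $B\to\infty$. Thus $\mathcal P$ is a pointwise limit of convex functions, which completes the proof.

\end{document}
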